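\documentclass{article}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\MC}{\mathsf{MC}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\title{Why Is Planted Coloring Low-Degree Hard? A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kothari, Vempala, Wein and Xu that
low-degree polynomials cannot tell a planted $q$-coloring in $G(n,1/2)$ from a
planted $(q+\ell)$-coloring when $q^2 \ge \ell n^{1+\epsilon}$. The original
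proof analyzes a recursively defined family of coefficients by induction. We
instead write down an explicit reweighting of the noise, built from a ratio of
two chromatic polynomials, that converts the low-degree moments of one model
into those of the other. A single norm inequality bounds its coefficients.

We also prove the same authors' lower bound for refuting $q$-colorability when
$q \ge n^{2/3+\epsilon}$, using a planted distribution specified by one
$10 \times 10$ matrix. Both proofs are self-contained, and both extend the range
of degrees from $o(\log n/\log\log n)^2$ to a constant multiple of
$\epsilon^2 \log^2 n$.
\end{abstract}

\section{Introduction}

In the \emph{planted clique} problem~\cite{Jer92,Kuc95}, a clique on $k$ random
vertices is hidden in $G(n,1/2)$ and we are asked to find it. Polynomial-time
algorithms are known only for $k = \Omega(\sqrt n)$~\cite{AKS98}. Kothari,
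Vempala, Wein and Xu~\cite{KVWX23} asked whether it helps to plant so many
disjoint cliques that they cover the graph. Up to complementation, this is a
\emph{planted $q$-coloring} with $q = n/k$.

\paragraph{Two problems: recovery and refutation.}

The main theorem of~\cite{KVWX23} gives evidence that the extra cliques do not
help: when $k \le n^{1/2-\epsilon}$, no low-degree polynomial can decide whether
$q$ or $q+1$ cliques were planted. (An algorithm that recovered the cliques
would decide this, provided $k$ exceeds a large multiple of $\log n$.) Their
second lower bound concerns \emph{refutation}, the task of certifying that a
sample from $G(n,1/2)$ is not $q$-colorable.

\paragraph{Low-degree testing.}

Both theorems are unconditional statements about polynomials in the edge
variables. Failure of all polynomials of degree $O(\log n)$ is commonly read as
heuristic evidence of computational hardness; see~\cite{Hop18,Wei25} for
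background and~\cite{Mao26} for limits of this heuristic. When one hypothesis
has independent edges, such lower bounds reduce to a Fourier calculation. The
difficulty in counting planted cliques is that neither hypothesis has
independent edges.

\paragraph{Proof strategy: reweighting the noise.}

The observed graph is the union of a signal (the cliques) and independent noise.
A set of pairs is absent from the union exactly when it is absent from both
parts, so the probability of this event is a product of two factors. The signal
factor is a normalized chromatic polynomial. We can therefore imitate a change
in the number of cliques by multiplying the \emph{noise} factor by a ratio of
chromatic polynomials. A signed weight on the noise does this, and the only
remaining task is to show that the weight has small variance.

\paragraph{Summary of results.}

We prove both low-degree lower bounds of~\cite{KVWX23} from first principles.
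\begin{itemize}
\item For testing $q$ versus $q+\ell$ cliques, we cover the full range
$q^2 \ge \ell n^{1+\epsilon}$, with no recursion, induction or matrix inversion.
This is our main contribution.
\item For refuting $q$-colorability, we cover the full range
$q \ge n^{2/3+\epsilon}$. An eigenvalue computation replaces the enumeration of
labelings of small graphs.
\end{itemize}
The other results of~\cite{KVWX23} (the algorithms, the reduction for partial
colorings, and the min-max characterization of refutation) have short separate
proofs, which we do not revisit.

\section{Results}

A graph on $[n]$ is encoded as $Y \in \{\pm1\}^{\binom{[n]}{2}}$, where $+1$
marks an edge. Logarithms are natural. Asymptotic notation refers to
$n \to \infty$, and all parameters except $\epsilon$ may depend on $n$. The
models and the notions of separation are those of~\cite{KVWX23}.

\subsection{Testing $q$ versus $q+\ell$ cliques}

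\begin{definition}[Multiple cliques]\label{def:MC}
To sample $Y \sim \MC(n,q)$, draw labels $\sigma \in [q]^n$ and noise
$Z \in \{\pm1\}^{\binom{[n]}{2}}$ uniformly and independently. Set $Y_{ij} = 1$
if $\sigma_i = \sigma_j$, and $Y_{ij} = Z_{ij}$ otherwise.
\end{definition}

\begin{definition}[Weak separation of distributions]
A polynomial $f = f_n$ \emph{weakly separates} $\PP$ and $\QQ$ if its two means
differ and
$\sqrt{\max\{\Var_\PP[f], \Var_\QQ[f]\}} = O(|\EE_\PP[f] - \EE_\QQ[f]|)$.
\end{definition}

\begin{restatable}[Testing lower bound]{theorem}{thmtesting}\label{thm:testing}
Let $n,q,\ell,D$ be positive integers, $\PP = \MC(n,q)$ and
$\QQ = \MC(n,q+\ell)$. If
$\eta \coloneqq 2500\, D^4 e^{10\sqrt D} \cdot \ell n/q^2$ is at most $1$, then
every polynomial $f$ of degree at most $D$ satisfies
\[ \left(\EE_\PP[f] - \EE_\QQ[f]\right)^2 \le 2\eta \Var_\QQ[f]. \]
In particular, if $q^2 \ge \ell n^{1+\epsilon}$ for a constant $\epsilon > 0$,
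then no polynomial of degree at most $(\frac{\epsilon}{11}\log n)^2$ weakly
separates $\PP$ and $\QQ$.
\end{restatable}

\noindent The last assertion contains the lower bound
of~\cite[Section~2.1.3]{KVWX23}, which reaches degree
$o(\log n/\log\log n)^2$ in the same regime. The ratio $\ell n/q^2$ is the right
parameter: as shown there, the edge count distinguishes the two models when this
ratio diverges and $q + \ell \le n$.

\paragraph{Earlier planted-versus-planted bounds.}

Rush, Skerman, Wein and Yang~\cite{RSWY23} proved the first low-degree lower
bounds for testing between two planted distributions, adapting a method of
Schramm and Wein~\cite{SW22}. The proof in~\cite[Section~4.2]{KVWX23} belongs to
this line and is the closest to ours. From these works we take two ideas: to use
orthogonality in the noise alone, and to factor over connected components.
Bounding all polynomials at once by Cauchy--Schwarz against a dual certificate
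is the viewpoint of Sohn and Wein~\cite{SW25}. It was developed for
planted-versus-planted testing in~\cite{SGSW26}, where the applications have a
fixed number of communities. Another approach uses almost orthonormal
bases~\cite{CGGV25}, under a weak-signal assumption that excludes cliques. We
know of no earlier proof of the planted coloring bound besides the original.

\paragraph{What becomes simpler.}

The original proof has four steps, which change as follows.
\begin{itemize}
\item[(i)] It defines coefficients by a recursion, obtained by inverting a
triangular matrix. We observe that the same system is diagonal in the basis of
\emph{non-edge} indicators, where it is solved by one division
(Lemma~\ref{lem:weight}).
\item[(ii)] It proves by induction that the coefficients factor over components.
For a ratio of chromatic polynomials this is immediate.
\item[(iii)] It bounds the coefficients by a second induction, which needs
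estimates on the entries of the matrix. We use one inequality of the form
$x \le a + x/2$ (Lemma~\ref{lem:coeff}).
\item[(iv)] It sums over graphs in two size ranges, with a ratio test in each.
We use one count that is valid for all sizes (Lemma~\ref{lem:count}).
\end{itemize}

\subsection{Refutation}

Let $\mathcal{R}_q$ be the set of $q$-colorable graphs on $[n]$.

\begin{definition}[Weak separation of a distribution and a property]
A polynomial $f = f_n$ \emph{weakly separates} $\QQ$ and $\mathcal{R}_q$ if
$f \ge 1$ on $\mathcal{R}_q$, while $\EE_\QQ[f] = 0$ and $\EE_\QQ[f^2] = O(1)$.
\end{definition}

\begin{restatable}[Refutation lower bound]{theorem}{thmref}\label{thm:ref}
Let $\epsilon > 0$ be a constant and $q \ge n^{2/3+\epsilon}$. Then $G(n,1/2)$
and $\mathcal{R}_q$ are not weakly separated by any polynomial of degree at most
$(\frac{\epsilon}{2}\log n)^2$.
\end{restatable}

\noindent This contains the lower bound of~\cite[Section~2.2.2]{KVWX23}. We keep
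their plan, an instance of \emph{quiet planting} (see also~\cite{BBKMW21}): find
a distribution on $q$-colorable graphs that is not detected by subgraphs with at
most three vertices. Their distribution makes the corresponding moments small,
and ours makes them zero. Their conjecture that the exponent $2/3$ can be
lowered to $1/2$ is not addressed here.

\section{Testing the Number of Cliques}

We recall the statement to be proved.

\thmtesting*

The letters $\alpha,\beta,\gamma$ denote subsets of $\binom{[n]}{2}$, viewed as
graphs without isolated vertices. We write $|\alpha|$ for the number of edges,
$v(\alpha)$ for the number of vertices, and
$x^\alpha = \prod_{e \in \alpha} x_e$. The \emph{rank} $r(\alpha)$ is the number
of edges in a largest forest contained in $\alpha$. It equals $v(\alpha)$ minus
the number of components, and it satisfies
\[ r(\alpha) \ge v(\alpha)/2, \qquad
r(\alpha \cup \beta) \le r(\alpha) + r(\beta). \]
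Indeed, each component has at least two vertices, and a forest in
$\alpha \cup \beta$ splits into a forest in $\alpha$ and a forest in $\beta$.

By M\"obius inversion, a real function $g$ on graphs with at most $D$ edges has a
unique expansion
\[ g(\beta) = \sum_{\gamma \subseteq \beta} \hat g(\gamma), \]
and $\hat g(\alpha)$ depends only on the values of $g$ on subgraphs of $\alpha$.
Finally, set
\[ L = e^{2\sqrt D}, \qquad K = 50 D^2 L^2, \qquad \text{so that} \qquad
\eta = nL \cdot K^2 \ell/q^2. \]
The hypothesis $\eta \le 1$ gives $q \ge K > D$.

\subsection{Reweighting the noise}

Let $p_s(\beta)$ be the probability that a uniform labeling $\sigma \in [s]^n$
properly colors $\beta$. Multiplying out
$\prod_{ij \in \beta} (1 - \One_{\sigma_i = \sigma_j})$ and taking expectations
gives Whitney's formula~\cite{Whi32}:
\begin{equation}\label{eq:whitney}
\hat p_s(\gamma) = (-1)^{|\gamma|} s^{-r(\gamma)}.
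\end{equation}
For $|\beta| \le D$, a union bound gives
$p_{q+\ell}(\beta) \ge 1 - D/(q+\ell) > 0$, so we may define
\[ \rho(\beta) \coloneqq \frac{p_q(\beta)}{p_{q+\ell}(\beta)}. \]

\begin{lemma}\label{lem:weight}
Every polynomial $f$ of degree at most $D$ satisfies
\[ \left(\EE_\PP[f] - \EE_\QQ[f]\right)^2 \le
\Var_\QQ[f] \sum_{1 \le |\alpha| \le D} \hat\rho(\alpha)^2. \]
\end{lemma}

\begin{proof}
Define the weight $W = \sum_{|\alpha| \le D} \hat\rho(\alpha) (-Z)^\alpha$. By
Definition~\ref{def:MC},
\[ (1-Y)^\beta = \One\{\sigma \text{ properly colors } \beta\} \, (1-Z)^\beta
\qquad\text{and}\qquad
\EE\big[(-Z)^\alpha (1-Z)^\beta\big] = \One_{\alpha \subseteq \beta}. \]
Since $\sigma$ and $Z$ are independent, for $|\beta| \le D$ we obtain
\[ \EE_\QQ\big[W (1-Y)^\beta\big]
= p_{q+\ell}(\beta) \sum_{\alpha \subseteq \beta} \hat\rho(\alpha)
= p_q(\beta) = \EE_\PP\big[(1-Y)^\beta\big]. \]
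These products $(1-Y)^\beta$ span the polynomials of degree at most $D$ on the
hypercube, so $\EE_\QQ[W f] = \EE_\PP[f]$. In particular $\EE[W] = 1$, and
therefore $\EE_\PP[f] - \EE_\QQ[f] = \Cov_\QQ(W,f)$. The monomials $(-Z)^\alpha$
are orthonormal, so $\Var[W] = \sum_{1 \le |\alpha| \le D} \hat\rho(\alpha)^2$.
Now apply Cauchy--Schwarz.
\end{proof}

\subsection{Counting graphs}

As in the low-degree analysis of planted clique~\cite{Hop18}, we group graphs by
their number of vertices.

\begin{lemma}\label{lem:count}
Let $D \ge 1$ be any integer and $L = e^{2\sqrt D}$. For $U \subseteq [n]$ and
$z \ge 0$,
\[ \sum_{\gamma \subseteq \binom{U}{2},\; 1 \le |\gamma| \le D} z^{v(\gamma)}
\le e^{|U| L z} - 1. \]
\end{lemma}

\begin{proof}
Since $j! \le D^j$ for $0 \le j \le D$, the number of graphs with at most $D$
edges on a given set of $v$ vertices is at most
\[ \sum_{j=0}^D \frac{v^{2j}}{j!}
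\le \sum_{j=0}^D \bigg(\frac{(v\sqrt D)^j}{j!}\bigg)^2
\le \big(e^{v\sqrt D}\big)^2 = L^v. \]
There are at most $|U|^v/v!$ such sets in $U$. Multiply by $z^v$ and sum over
$v \ge 1$.
\end{proof}

\subsection{Bounding $\hat\rho(\alpha)$}

The next proof is the standard argument for dividing by an element close to $1$
in a normed algebra.

\begin{lemma}\label{lem:coeff}
If $1 \le |\alpha| \le D$ then
$|\hat\rho(\alpha)| \le (K\sqrt\ell/q)^{v(\alpha)}$.
\end{lemma}

\begin{proof}
If $\alpha$ is a vertex-disjoint union of $\alpha_1$ and $\alpha_2$, independence
of the labels gives
$\rho(\beta) = \rho(\beta \cap \alpha_1)\rho(\beta \cap \alpha_2)$ for all
$\beta \subseteq \alpha$. Multiplying the two expansions gives
$\hat\rho(\alpha) = \hat\rho(\alpha_1)\hat\rho(\alpha_2)$. So we may assume that
$\alpha$ is connected.

For functions $g$ on the subgraphs of $\alpha$, define the norm
\[ \|g\| = \sum_{\gamma \subseteq \alpha} |\hat g(\gamma)| \,
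(q/K)^{r(\gamma)}. \]
It satisfies $\|gh\| \le \|g\|\,\|h\|$, because
$\One_{\gamma \subseteq \beta}\One_{\gamma' \subseteq \beta}
= \One_{\gamma \cup \gamma' \subseteq \beta}$, rank is subadditive, and
$q/K \ge 1$. From~\eqref{eq:whitney} and the mean value bound
$0 \le q^{-r} - (q+\ell)^{-r} \le r\ell q^{-r-1}$, we get
\[ \|1 - p_{q+\ell}\| \le S \quad\text{and}\quad
\|p_q - p_{q+\ell}\| \le \frac{\ell}{q}\, S,
\qquad\text{where}\quad
S \coloneqq \sum_{\emptyset \ne \gamma \subseteq \alpha}
r(\gamma) K^{-r(\gamma)}. \]
The term of $S$ indexed by $\gamma$ is at most
$(2/K)^{r(\gamma)} \le (2/K)^{v(\gamma)/2} = (5DL)^{-v(\gamma)}$. As $\alpha$ has
at most $2D$ vertices, Lemma~\ref{lem:count} gives $S \le e^{2/5} - 1 < 1/2$.

Now rewrite $\rho\, p_{q+\ell} = p_q$ as
\[ \rho - 1 = (p_q - p_{q+\ell}) + (\rho - 1)(1 - p_{q+\ell}). \]
Taking norms yields $\|\rho - 1\| \le \frac{\ell}{2q} + \frac12 \|\rho - 1\|$,
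so $\|\rho - 1\| \le \ell/q$. Keep only the term $\gamma = \alpha$ of this norm.
Since $r(\alpha) = v(\alpha) - 1$ and $v(\alpha) \ge 2$,
\[ |\hat\rho(\alpha)|
\le \frac{\ell}{q} \left(\frac{K}{q}\right)^{v(\alpha)-1}
\le \bigg(\frac{K\sqrt\ell}{q}\bigg)^{v(\alpha)}. \qedhere \]
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:testing}]
By Lemma~\ref{lem:coeff}, followed by Lemma~\ref{lem:count} with $U = [n]$ and
$z = K^2\ell/q^2$,
\[ \sum_{1 \le |\alpha| \le D} \hat\rho(\alpha)^2 \le e^\eta - 1 \le 2\eta. \]
Lemma~\ref{lem:weight} now gives the stated inequality. If
$q^2 \ge \ell n^{1+\epsilon}$ and
$D = \lfloor(\frac{\epsilon}{11}\log n)^2\rfloor$, then
$\eta \le 2500\, D^4 n^{-\epsilon/11} = o(1)$, which rules out weak separation.
\end{proof}

\begin{remark}
Taking $f = Y^\alpha$ in $\EE_\QQ[Wf] = \EE_\PP[f]$ recovers the triangular
system of~\cite[Section~4.2]{KVWX23}. Their recursively defined coefficients are
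therefore $w_\alpha = (-1)^{|\alpha|}\hat\rho(\alpha)$. The two proofs use the
same certificate; what we add is its closed form and the direct estimate that
this form allows.
\end{remark}

\section{Refuting Colorability}

We again begin with the statement.

\thmref*

\subsection{The planted distribution}

Let $I_m$ and $J_m$ be the $m \times m$ identity and all-ones matrices, and put
\[ B = I_2 \otimes J_5 - \tfrac13 J_{10} - \tfrac53 I_{10}. \]
The diagonal entries of $B$ are $-1$, and the others are $\frac23$ or $-\frac13$.
Its eigenvalues are $0$ on the all-ones vector, $\frac{10}{3}$ on the vector with
five $+1$'s followed by five $-1$'s, and $-\frac53$ on the remaining eight
dimensions. Hence
\begin{equation}\label{eq:B}
\text{every row of } B \text{ sums to } 0 \qquad\text{and}\qquad
\Tr(B^3) = \left(\tfrac{10}{3}\right)^3 - 8\left(\tfrac53\right)^3 = 0.
\end{equation}

\begin{definition}[Quiet planting]
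For $q \ge 10$, let $s = \lfloor q/10 \rfloor$ and $A = I_s \otimes B$. To sample
$Y \sim \PP$, draw uniform labels $\sigma \in [10s]^n$. Given $\sigma$, draw the
entries $Y_{ij} \in \{\pm1\}$ independently with means $A_{\sigma_i\sigma_j}$.
\end{definition}

\noindent The diagonal entries of $A$ are $-1$, so vertices with equal labels are
never adjacent. Thus $\PP$ is supported on $\mathcal{R}_q$.

\subsection{Bounding the coefficients}

\begin{lemma}\label{lem:lambda}
For every $\alpha$, the moment $\lambda_\alpha \coloneqq \EE_\PP[Y^\alpha]$
satisfies $|\lambda_\alpha| \le s^{-3v(\alpha)/4}$.
\end{lemma}

\begin{proof}
We have $\lambda_\alpha = \EE_\sigma \prod_{ij \in \alpha} A_{\sigma_i\sigma_j}$.
This factors over components, so assume that $\alpha$ is nonempty and connected.
If $\alpha$ has a leaf, averaging over the label of that leaf gives
$\lambda_\alpha = 0$ by~\eqref{eq:B}. If $\alpha$ is a triangle, then
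$\lambda_\alpha = \Tr(A^3)/(10s)^3 = 0$, again by~\eqref{eq:B}. Otherwise
$v(\alpha) \ge 4$. The product lies in $[-1,1]$ and vanishes unless all labels on
$\alpha$ fall in the same one of the $s$ blocks of $A$. Hence
$|\lambda_\alpha| \le s^{1-v(\alpha)} \le s^{-3v(\alpha)/4}$.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:ref}]
Let $\QQ = G(n,1/2)$ and $D = \lfloor(\frac{\epsilon}{2}\log n)^2\rfloor$. Then
$L = e^{2\sqrt D} \le n^\epsilon$ and $ns^{-3/2} = O(n^{-3\epsilon/2})$. By
Lemmas~\ref{lem:lambda} and~\ref{lem:count},
\[ \sum_{1 \le |\alpha| \le D} \lambda_\alpha^2
\le \exp\big(nLs^{-3/2}\big) - 1 = o(1). \]
Suppose that $f = \sum_{|\alpha| \le D} f_\alpha Y^\alpha$ weakly separates $\QQ$
and $\mathcal{R}_q$. Then $f_\emptyset = \EE_\QQ[f] = 0$ and
$\sum_\alpha f_\alpha^2 = \EE_\QQ[f^2] = O(1)$. Since $\PP$ is supported on
$\mathcal{R}_q$, Cauchy--Schwarz gives
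\[ 1 \le \EE_\PP[f] = \sum_{1 \le |\alpha| \le D} f_\alpha \lambda_\alpha
= o(1), \]
a contradiction.
\end{proof}

\end{document}
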